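\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bff}{\mathbf{f}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof for Riccati type equations]
{A short existence proof for quasilinear Riccati type equations
with oscillatory and singular data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Nguyen and Phuc on the solvability of
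\[
-\dv\cA(x,\nabla u)=|\nabla u|^q+\om+\dv\bff \ \text{ in }\Om,
\qquad u=0 \ \text{ on }\partial\Om,
\]
where $\cA$ is of $p$-Laplace type, $q>p$, $\Om$ is Reifenberg flat, and the data
are small in a capacitary sense. The only regularity result used is a weighted
gradient bound for the equation without the term $|\nabla u|^q$. One choice of
weight gives an invariant set for Schauder's theorem, and a second gives
compactness. Since we iterate the density $|\nabla u|^q$ in $L^1$, the same
argument also proves their theorem on measure data with $p-1<q<1$, under weaker
hypotheses.
\end{abstract}

\maketitle

\section{Introduction and main results}

The subject of this note is the Dirichlet problem
\begin{equation}\label{Ric}
\left\{\begin{array}{rcll}
-\dv\cA(x,\nabla u)&=&|\nabla u|^q+\sigma&\text{in }\Om,\\
u&=&0&\text{on }\partial\Om,
\end{array}\right.
\end{equation}
for a distribution $\sigma$ in a bounded domain $\Om\subset\RR^n$, $n\ge2$.
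Throughout, $\cA:\RR^n\times\RR^n\to\RR^n$ is a Carath\'eodory function,
differentiable in $\xi\ne0$, and there are $p>1$ and $\Lambda\ge1$ such that
\begin{gather}
|\cA(x,\xi)|\le\Lambda|\xi|^{p-1},\qquad
|\nabla_\xi\cA(x,\xi)|\le\Lambda|\xi|^{p-2},\label{growth}\\
\langle\cA(x,\xi)-\cA(x,\zeta),\xi-\zeta\rangle
\ge\Lambda^{-1}(|\xi|^2+|\zeta|^2)^{\frac{p-2}{2}}|\xi-\zeta|^2\label{mono}
\end{gather}
for a.e.\ $x$ and all $\xi\neq 0$, $\zeta\in\RR^n$. We always take $q>p-1$ and write
\[
r=\frac{q}{p-1},\qquad s=\frac{q}{q-p+1},\qquad p'=\frac{p}{p-1}.
\]
Thus $r$ and $s$ are conjugate exponents, and $q>p$ means $r>p'$. The size of the
data is measured by the capacity of compact sets
\[
\mathrm{Cap}_{1,s}(K)=\inf\Big\{\int_{\RR^n}(|\nabla\varphi|^s+\varphi^s)\,dx:\
\varphi\in C_0^\infty(\RR^n),\ \varphi\ge\chi_K\Big\}.
\]

\begin{definition}
A finite signed measure $\mu$ in $\Om$ belongs to $M^{1,s}(\Om)$ if, for some
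$m\geq 0$, we have $|\mu|(K)\le m\,\mathrm{Cap}_{1,s}(K)$ for all compact
$K\subset\Om$. The least such $m$ is denoted by $[\mu]$. A function
$g\in L^1(\Om)$ is identified with the measure $g\,dx$.
\end{definition}

\noindent{\bf Necessary conditions:}
If \eqref{Ric} is solvable and $\sigma$ is a nonnegative measure with compact
support, then $\sigma\in M^{1,s}(\Om)$; see \cite{HMV,Ph1}. For a general
distribution $\sigma$, a solution with $|\nabla u|^q\in M^{1,s}(\Om)$ can exist
only if $\sigma=\dv\bff$ with $|\bff|^r\in M^{1,s}(\Om)$; see
\cite[Theorem 1.2]{NP} and Remark \ref{nec} below.

\medskip
\noindent{\bf Sufficient conditions in capacitary terms:}
Hansson, Maz'ya and Verbitsky \cite{HMV} introduced capacitary criteria for
\eqref{Ric} in the case of the Laplacian. Quasilinear equations with measure data
were treated in \cite{Ph1} for $q>p$, and in \cite{Ph2,NP1,NP2} for $q\ge1$. All
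$q>p-1$ are reached in \cite[Theorem 1.10]{NP3}, for $C^{1,\mathrm{Dini}}$ domains
and Dini continuous coefficients of a special form near the boundary. Data in
divergence form, which may oscillate strongly, were studied in Morrey spaces in
\cite{MP}, and in \cite{N} for parabolic equations with linear principal part.
The capacitary result for such data and $q>p$ is due to Nguyen and Phuc \cite{NP}.

\medskip
\noindent{\bf Main results:}
Our purpose is to give a simpler proof of that result, \cite[Theorem 1.3]{NP},
which reads as follows.

\begin{theorem}\label{main}
Let $1<p<q<\infty$ and $R_0>0$. There are $\delta=\delta(n,p,\Lambda,q)\in(0,1)$ and
$c_0=c_0(n,p,\Lambda,q,\diam(\Om),\diam(\Om)/R_0)>0$ with the following property.
Suppose that $\Om$ is $(\delta,R_0)$-Reifenberg flat and that $\cA$ satisfies the
$(\delta,R_0)$-BMO condition. If a signed measure $\om$ and a vector field $\bff$
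satisfy $\om,|\bff|^r\in M^{1,s}(\Om)$ and
\[
[\om]^r+[\,|\bff|^r]\le c_0,
\]
then \eqref{Ric} with $\sigma=\om+\dv\bff$ has a solution $u\in W_0^{1,q}(\Om)$
with $|\nabla u|^q\in M^{1,s}(\Om)$.
\end{theorem}

The conditions on $\Om$ and $\cA$ have their usual meaning.

\begin{definition}
The domain $\Om$ is $(\delta,R_0)$-Reifenberg flat if to each $x_0\in\partial\Om$
and $0<t\le R_0$ there correspond Cartesian coordinates $y$ with origin $x_0$ in which
\[
B_t(0)\cap\{y_n>\delta t\}\subset B_t(0)\cap\Om\subset B_t(0)\cap\{y_n>-\delta t\}.
\]
The nonlinearity $\cA$ satisfies the $(\delta,R_0)$-BMO condition if, for every
ball $Q$ of radius at most $R_0$,
\[
\fint_Q\ \sup_{\xi\ne0}\ |\xi|^{1-p}\Big|\cA(x,\xi)-\fint_Q\cA(z,\xi)\,dz\Big|\,dx\le\delta .
\]
\end{definition}

Like the proof in \cite{NP}, ours starts from the weighted estimate of Mengesha and
Phuc for the equation without gradient term (Theorem \ref{CZ}), and applies
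Schauder's theorem on a set defined by a pointwise bound for a potential. The
proof in \cite{NP} needs several further results. For invariance of the set it
uses an extension theorem for local $A_1$ weights and two theorems of Maz'ya and
Verbitsky \cite{MV}. For compactness it uses a second Calder\'on--Zygmund theory,
in Orlicz spaces, together with a refined de la Vall\'ee-Poussin lemma and the
Boccardo--Murat theorem on a.e.\ convergence of gradients.

We quote none of these. Instead, we insert two explicit weights into the one
weighted estimate. The weight $|x-\cdot|^{1-n}$ gives the potential bound at the
point $x$ directly. The weight $(\bM\chi_E)^{1/2}$, with $\bM$ the
Hardy--Littlewood maximal operator, gives equi-integrability. Convergence of
gradients then follows from monotonicity, and the two facts about potentials
that we need are proved from the definition of capacity. Apart from
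Theorem \ref{CZ}, only textbook analysis is used.

We also take the density $g=|\nabla u|^q$ as the unknown, in place of $u$. The
invariant set is then convex for every $q$. This removes the obstacle to the case
$q<1$ pointed out in \cite{NP1,NP}, and the same fixed point lemma gives a second
result.

\begin{theorem}\label{second}
Let $1<p\le n$, $q>p-1$ and $R_0>0$. There are $\delta$ and $c_0$, depending on the
same quantities as in Theorem \ref{main}, with the following property. Suppose
that $\Om$ is $(\delta,R_0)$-Reifenberg flat and that $\cA$ satisfies the
$(\delta,R_0)$-BMO condition. If $\om\in M^{1,s}(\Om)$ and $[\om]^r\le c_0$, then
\eqref{Ric} with $\sigma=\om$ has a renormalized solution $u$, in the sense of
\cite{DMOP}, with $|\nabla u|^q\in M^{1,s}(\Om)$.
\end{theorem}

\begin{remark}
Theorem \ref{second} contains the other existence theorem of \cite{NP}, Theorem 1.6
there. That theorem assumes $p>\frac{3n-2}{2n-1}$, $p-1<q<1$ (so $p<2$), and
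$|\cA(x,\xi)-\cA(y,\xi)|\le\Lambda|x-y|^\theta|\xi|^{p-1}$. The last condition gives
the BMO condition once $R_0$ is replaced by
$\min\{R_0,\frac12(\delta/\Lambda)^{1/\theta}\}$. Its remaining hypotheses, that
$\om$ have compact support and that a negative power of the distance to
$\partial\Om$ be integrable, are not needed. The proofs in \cite{NP,NP3} also give
pointwise bounds for $\nabla u$, which we do not obtain under our weaker assumptions.
\end{remark}

\section{Proof of Theorem \ref{main}}

Let $D=\diam(\Om)$, and let $B$ be a ball of radius $2D$ centered in $\Om$. Fix
$\eta\in C_0^\infty(B)$ with $0\le\eta\le1$, $|\nabla\eta|\le2/D$, and $\eta=1$ on
$\Om$. Measures and functions on $\Om$ are extended by zero. We use the potentials
\[
\bI\mu(x)=\int\frac{d\mu(y)}{|x-y|^{n-1}},\qquad
\Gamma\mu(x)=c_n\int\frac{x-y}{|x-y|^n}\,d\mu(y),
\]
with $c_n=1/|S^{n-1}|$. Then $\dv\Gamma\mu=\mu$ and $|\Gamma\mu|\le c_n\bI|\mu|$.
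The operator $\Gamma:L^1(\Om)\to L^1(\Om,\RR^n)$ is compact, since its kernel is an
$L^1_{\rm loc}$ limit of smooth kernels.

For $F\in L^{p'}(\Om,\RR^n)$, let $u_F\in W_0^{1,p}(\Om)$ be the unique weak solution of
\[
-\dv\cA(x,\nabla u_F)=\dv F\quad\text{in }\Om.
\]
Testing with $u_F$ and with $u_F-u_G$ gives
$\|\nabla u_F\|_p^{p-1}\le\Lambda\|F\|_{p'}$ and
\[
\int_\Om(|\nabla u_F|^2+|\nabla u_G|^2)^{\frac{p-2}{2}}|\nabla u_F-\nabla u_G|^2dx
\le\Lambda\|F-G\|_{p'}\|\nabla u_F-\nabla u_G\|_p .
\]
Hence $F\mapsto\nabla u_F$ is continuous from $L^{p'}$ to $L^p$ (use H\"older's
inequality if $p<2$).

A weight $w$ has $A_1$ constant at most $a$ if $\bM w\le aw$ a.e. The following
estimate is \cite[Theorem 1.10]{MP}, restricted to $A_1$ weights.

\begin{theorem}[Mengesha--Phuc]\label{CZ}
Let $1<p<q<\infty$ and $a\ge1$. There is $\delta=\delta(n,p,\Lambda,q,a)\in(0,1)$
such that, if $\Om$ is $(\delta,R_0)$-Reifenberg flat and $\cA$ satisfies the
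$(\delta,R_0)$-BMO condition, then for $F\in L^r(\Om,\RR^n)$ we have
$u_F\in W^{1,q}_0(\Om)$ and
\[
\int_\Om|\nabla u_F|^q\,w\,dx\le C\int_\Om|F|^r\,w\,dx
\]
for every $w$ with $A_1$ constant at most $a$. Here $C=C(n,p,\Lambda,q,a,D/R_0)$.
\end{theorem}

We use only the family $\mathcal W$ consisting of the weights
\[
|x-\cdot|^{1-n}\quad(x\in\RR^n),\qquad\qquad
(\bM\chi_E)^{1/2}\quad(E\subset\Om,\ |E|>0).
\]
Their $A_1$ constants are bounded by some $a=a(n)$. This is elementary for the
first kind, and is the Coifman--Rochberg lemma \cite{CR} for the second. The
second kind detects equi-integrability.

\begin{lemma}\label{equi}
Let $0\le\Phi\in L^1(\Om)$. The functions $g\ge0$ satisfying
$\int_\Om gw\,dx\le\int_\Om\Phi w\,dx$ for all $w\in\mathcal W$ form a bounded and
equi-integrable subset of $L^1(\Om)$.
\end{lemma}

\begin{proof}
The weight $w=(\bM\chi_E)^{1/2}$ satisfies $\chi_E\le w\le1$ a.e., and
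$\int w^4dx\le C|E|$ because $\bM$ is bounded on $L^2$. So for every $L>0$,
\[
\int_Eg\,dx\le\int_\Om\Phi w\,dx\le\int_{\{\Phi>L\}}\Phi\,dx+CL\,|\Om|^{3/4}|E|^{1/4}.
\qedhere
\]
\end{proof}

The next lemma is a local form of results of Maz'ya and Verbitsky \cite{MV}. Its
proof uses the devices customary in that theory: splitting a potential into near
and far parts, and integration by parts.

\begin{lemma}\label{pot}
Let $0\le\nu\in M^{1,s}(\Om)$, $m=[\nu]$, and $H=\bI\nu$. Then $H\in L^r(B)$, and
there is $C_0=C_0(n,s,D)$ such that:
\begin{enumerate}
\item[(i)] $\bI(H^r\chi_B)\le C_0\,m^{r-1}H$ in $B$;
\item[(ii)] if $0\le g\in L^1(\Om)$ and $\bI g\le NH$ in $B$, then $[g]\le C_0Nm$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $\nu\ne0$, and write $\nu_E$ for the restriction of $\nu$ to a Borel set $E$.
Let $0\le h\in C_0^\infty(B)$ with $\|h\|_s=1$. By Young's inequality and the $L^s$
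boundedness of the Riesz transforms, $\|\bI h\|_{W^{1,s}(B)}\le C$. Using
$\eta\,\bI h/t$ in the definition of capacity we get $\nu(\{\bI h>t\})\le Cmt^{-s}$, so
\[
\int_B h\,\bI\nu_E\,dx=\int_E\bI h\,d\nu
\le\int_0^\infty\min\{\nu(E),Cmt^{-s}\}\,dt\le Cm^{1/s}\nu(E)^{1/r}.
\]
By duality,
\begin{equation}\label{test}
\int_B(\bI\nu_E)^r\,dx\le Cm^{r-1}\nu(E).
\end{equation}
In particular $H\in L^r(B)$.

(i) Fix $x\in B$ with $H(x)<\infty$. Put $t_j=2^{2-j}D$ and $B_j=B_{t_j}(x)$, so that
$B\subset B_0$. A cutoff function shows that $\nu(B_j)\le Cmt_j^{n-s}$ for $j\ge0$.
Summing over dyadic annuli, we find
\[
\tau_j:=\int_{\RR^n\setminus B_{j-1}}\frac{d\nu(z)}{|x-z|^{n-1}}
\le C\min\{H(x),\,mt_j^{1-s}\},\qquad j\ge0.
\]
If $y\in B_j$ and $z\notin B_{j-1}$, then $|y-z|\ge|x-z|/2$. Hence
$H\le\bI\nu_{B_{j-1}}+2^{n-1}\tau_j$ on $B_j$, and \eqref{test} gives
\begin{align*}
\bI(H^r\chi_B)(x)&\le C\sum_{j\ge0}t_j^{1-n}\int_{B\cap B_j}H^r\,dy\\
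&\le Cm^{r-1}\sum_{j\ge0}t_j^{1-n}\nu(B_{j-1})
+C\sum_{j\ge0}t_j\min\{H(x),\,mt_j^{1-s}\}^r.
\end{align*}
The first sum is at most $CH(x)$. Split the second at $t_*=(m/H(x))^{r-1}$. Since
$r(s-1)=s$, the two resulting geometric series add up to at most
\[
Ct_*H(x)^r+Cm^rt_*^{1-s}=2Cm^{r-1}H(x).
\]

(ii) For $0\le\varphi\in C_0^\infty(B)$ put $\psi=\varphi^{s-1}|\nabla\varphi|$ and
$J=\int_BH\psi\,dx<\infty$. We have
$\varphi^s\le c_n\bI(|\nabla\varphi^s|)=sc_n\bI\psi$. By Fubini's theorem, the
hypothesis on $g$, and (i),
\[
\int_\Om\varphi^sg\,dx\le CNJ,\qquad\int_B\varphi^sH^r\,dx\le Cm^{r-1}J.
\]
The second bound and H\"older's inequality give
$J\le\|\nabla\varphi\|_s(Cm^{r-1}J)^{1/r}$, that is,
$J\le Cm\|\nabla\varphi\|_s^s$. The first bound now becomes
$\int_\Om\varphi^sg\,dx\le CNm\|\nabla\varphi\|_s^s$. Take $\varphi=\eta\phi$, where
$\phi\in C_0^\infty(\RR^n)$ and $\phi\ge\chi_K$, and minimize over $\phi$.
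\end{proof}

We state the fixed point argument for all $q>p-1$, so that it serves for both theorems.

\begin{lemma}\label{fix}
Let $\nu=|\om|+|\bff|^rdx\in M^{1,s}(\Om)$ and $H=\bI\nu$, and assume that
$|\bff|,H\in L^{p'}(\Om)$. Suppose there is a constant $C_1$ such that
\begin{equation}\label{W}
\int_\Om|\nabla u_{\bff+\Gamma\mu}|^q\,w\,dx\le C_1\int_\Om(|\bff|+\bI|\mu|)^r\,w\,dx
\end{equation}
for all $w\in\mathcal W$ and all finite signed measures $\mu$ in $\Om$ with
$\bI|\mu|\in L^r(\Om)\cap L^{p'}(\Om)$. Put $N=2^rC_1$. If
\begin{equation}\label{small}
C_0(N+1)^r[\nu]^{r-1}\le1,
\end{equation}
then there is $g\in L^1(\Om)$ such that $u=u_{\bff+\Gamma(\om+g)}$ satisfies
$|\nabla u|^q=g$, and $\bI g\le NH$ in $B$. In particular, $u$ solves \eqref{Ric}
with $\sigma=\om+\dv\bff$.
\end{lemma}

\begin{proof}
Define
\[
X=\{g\in L^1(\Om):\ g\ge0,\ \ \bI g\le NH\text{ in }B\},\qquad
S(g)=|\nabla u_{\bff+\Gamma(\om+g)}|^q .
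\]
The set $X$ is convex and contains $0$. It is closed in $L^1(\Om)$ by Fatou's lemma,
and bounded because $\bI g\ge(4D)^{1-n}\|g\|_1$ in $B$. For $g\in X$ we have
$\bI|\om+g|\le(N+1)H$ in $B$. Thus $S(g)$ is well defined, and \eqref{W} gives
\begin{equation}\label{key}
\int_\Om S(g)\,w\,dx\le\int_\Om\Phi\,w\,dx\qquad(w\in\mathcal W),
\end{equation}
where $\Phi=2^{r-1}C_1\big(|\bff|^r+(N+1)^rH^r\big)\chi_\Om\in L^1(\Om)$. By
Lemma \ref{equi}, $S(X)$ is bounded and equi-integrable in $L^1(\Om)$.

Take $w=|x-\cdot|^{1-n}$ with $x\in B$ in \eqref{key}. By Lemma \ref{pot}(i) and
\eqref{small},
\[
\bI(S(g))(x)\le2^{r-1}C_1\big(1+C_0(N+1)^r[\nu]^{r-1}\big)H(x)\le NH(x).
\]
Hence $S(X)\subset X$.

Now let $\{g_k\}\subset X$. Since $\Gamma$ is compact, a subsequence of $\Gamma g_k$
converges in $L^1$ to some $V$. It also converges in $L^{p'}$, because
$|\Gamma g_k|\le c_nNH\in L^{p'}(\Om)$. By the continuity of $F\mapsto\nabla u_F$,
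along this subsequence
\[
S(g_k)\to|\nabla u_{\bff+\Gamma\om+V}|^q
\]
in measure, and therefore in $L^1(\Om)$ by equi-integrability. So $S(X)$ is
precompact. If $g_k\to g$ in $L^1(\Om)$, then $V=\Gamma g$ and the limit is $S(g)$,
so $S$ is continuous. Schauder's theorem gives $g\in X$ with $S(g)=g$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Take $\delta$ from Theorem \ref{CZ} with $a=a(n)$, and let $\nu$ and $H$ be as in
Lemma \ref{fix}. Since $r>p'$, both $|\bff|$ and $H$ lie in
$L^r(\Om)\subset L^{p'}(\Om)$. Theorem \ref{CZ} with $F=\bff+\Gamma\mu$ gives
\eqref{W} with $C_1=C_1(n,p,\Lambda,q,D/R_0)$. As $[\nu]\le c_0^{1/r}+c_0$, condition
\eqref{small} holds for a small $c_0=c_0(n,p,\Lambda,q,D,D/R_0)$. Lemma \ref{fix}
yields a solution $u$. It belongs to $W^{1,q}_0(\Om)$ by Theorem \ref{CZ}, and
$[\,|\nabla u|^q]\le C_0N[\nu]$ by Lemma \ref{pot}(ii).
\end{proof}

\begin{remark}\label{nec}
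Lemma \ref{pot} also gives the necessary condition of Section 1, by the argument of
\cite{NP}. If $u$ solves \eqref{Ric} and $\nu=|\nabla u|^qdx\in M^{1,s}(\Om)$, then
$\sigma=\dv\bff$ with $\bff=-\cA(x,\nabla u)-\Gamma\nu$. Parts (i) and (ii) together
show that $(\bI\nu)^r\chi_\Om\in M^{1,s}(\Om)$, and hence $|\bff|^r\in M^{1,s}(\Om)$.
\end{remark}

\section{Proof of Theorem \ref{second}}

Here the place of Theorem \ref{CZ} is taken by its counterpart for measure data.
This is \cite[Theorem 1.4]{Ph2} for $p>2-\frac1n$, \cite[Theorem 1.4]{NP1} for
$\frac{3n-2}{2n-1}<p\le2-\frac1n$, and \cite[Theorem 1.9]{NP3} for the remaining $p$.
Those results cover renormalized solutions and $A_\infty$ weights, but we need only
the following case.\footnote{Two differences in hypotheses are harmless. The BMO
condition of \cite{Ph2} uses an $L^t$ mean, $t>1$, of a quantity bounded by
$2\Lambda$, so it follows from ours with a smaller $\delta$. In \cite{NP1}, $\cA$ is
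$C^1$ in $\xi\ne0$. To reduce to that case, average $P^T\cA(x,P\xi)$ against a smooth
probability density on the matrices with $|P-\mathrm{Id}|<\varepsilon$. For small
$\varepsilon$ this at most doubles $\Lambda$ and $\delta$, and it changes $\cA$ by
$O(\varepsilon|\xi|^{p-1})$. The solutions thus converge in $W^{1,p}_0(\Om)$ as
$\varepsilon\to0$, and Fatou's lemma applies.}

\begin{theorem}\label{MW}
Let $1<p\le n$, $q>p-1$ and $a\ge1$. There is $\delta=\delta(n,p,\Lambda,q,a)\in(0,1)$
such that the following holds if $\Om$ is $(\delta,R_0)$-Reifenberg flat and $\cA$
satisfies the $(\delta,R_0)$-BMO condition. If $u\in W_0^{1,p}(\Om)$ solves
$-\dv\cA(x,\nabla u)=\mu$ for a finite signed measure $\mu$, and $w$ has $A_1$
constant at most $a$, then
\[
\int_\Om|\nabla u|^q\,w\,dx\le
C\int_\Om\Big(\sup_{t>0}\frac{|\mu|(B_t(x))}{t^{n-1}}\Big)^rw\,dx,
\]
with $C=C(n,p,\Lambda,q,a,D/R_0)$.
\end{theorem}

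We also use three facts from the theory of renormalized solutions for $1<p\le n$;
see \cite{DMOP}. A $W_0^{1,p}$ solution with a finite measure as datum is a
renormalized solution. Every finite signed measure in a bounded open set can be
written as
\begin{equation}\label{dec}
\mu=h-\dv G+\mu_{\rm sing}^+-\mu_{\rm sing}^-,\qquad h\in L^1,\quad G\in L^{p'},
\end{equation}
where $\mu_{\rm sing}$ is the part of $\mu$ carried by a set of zero $p$-capacity.
The third fact is the stability theorem \cite[Theorem 3.4]{DMOP}, in which
$T_j(t)=\max\{-j,\min\{t,j\}\}$.

\begin{theorem}\label{stab}
Let $\mu$ be as in \eqref{dec} in $\Om$, and let $u_k$ be renormalized solutions of
$-\dv\cA(x,\nabla u_k)=h_k-\dv G_k+\alpha_k-\beta_k$ with zero boundary values.
Assume that $h_k\to h$ weakly in $L^1(\Om)$, that $G_k\to G$ in $L^{p'}(\Om,\RR^n)$
with $\dv G_k$ bounded in total variation, and that the nonnegative measures
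$\alpha_k,\beta_k$ converge to $\mu_{\rm sing}^+,\mu_{\rm sing}^-$ against bounded
continuous functions on $\Om$. Then a subsequence of $u_k$ converges a.e.\ to a
renormalized solution $u$ with datum $\mu$, and $T_j(u_k)\to T_j(u)$ in
$W_0^{1,p}(\Om)$ for every $j>0$. In particular, $\nabla u_k\to\nabla u$ in measure.
\end{theorem}

\begin{proof}[{\bf Proof of Theorem \ref{second}}]
As in \cite{NP}, we first solve the problem for mollified data. Take $\delta$ from
Theorem \ref{MW} with $a=a(n)$. The supremum in that theorem is at most
$\bI|\mu|(x)$, so \eqref{W} holds with $\bff=0$. Choose $c_0$ so that
$C_0(N+1)^r[\om]^{r-1}\le1$ whenever $[\om]^r\le c_0$, and put $H=\bI|\om|$.

\smallskip
\noindent{\bf Step 1:} Let $\rho_k$ be standard mollifiers and
$\om_k=(\rho_k*\om)\chi_\Om$. Capacity is translation invariant, so
$[\om_k]\le[\om]$. Since $\om_k$ is bounded, so is $\bI|\om_k|$. Lemma \ref{fix}
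therefore gives solutions $u_k\in W_0^{1,p}(\Om)$ of \eqref{Ric} with $\sigma=\om_k$,
and $g_k=|\nabla u_k|^q$ satisfies $\bI g_k\le N\,\bI|\om_k|$ in $B$. The inequality
$\rho_k*|\cdot|^{1-n}\le C|\cdot|^{1-n}$ gives $\bI|\om_k|\le CH$, so
\begin{equation}\label{unif}
\bI g_k+\bI|\om_k|\le CH\quad\text{in }B,
\end{equation}
uniformly in $k$. By \eqref{W}, $\int_\Om g_kw\,dx\le C\int_\Om H^rw\,dx$ for all
$w\in\mathcal W$. By Lemmas \ref{equi} and \ref{pot}, $\{g_k\}$ is bounded and
equi-integrable. Passing to a subsequence, $g_k\to g$ weakly in $L^1(\Om)$.

\smallskip
\noindent{\bf Step 2:} Decompose $\om$ as in \eqref{dec} in the larger set $B$. For
large $k$ we have in $\Om$
\[
g_k+\om_k=(g_k+\rho_k*h)-\dv(\rho_k*G)
+\rho_k*\om_{\rm sing}^+-\rho_k*\om_{\rm sing}^- .
\]
Here $\rho_k*h\to h$ in $L^1(\Om)$ and $\rho_k*G\to G$ in $L^{p'}$. Also
$\dv(\rho_k*G)$ is bounded in $L^1(\Om)$, because $\dv G$ is a finite measure in $B$.
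If $\varphi$ is bounded and continuous in $\Om$, then
$\rho_k*(\varphi\chi_\Om)\to\varphi$ boundedly at each point of $\Om$, whence
$\int_\Om\varphi\,(\rho_k*\om_{\rm sing}^\pm)\,dx\to\int_\Om\varphi\,d\om_{\rm sing}^\pm$.

Theorem \ref{stab} now provides a renormalized solution $u$ with datum $g+\om$, and a
subsequence with $\nabla u_k\to\nabla u$ a.e. By equi-integrability,
$g_k\to|\nabla u|^q$ in $L^1(\Om)$. So $g=|\nabla u|^q$, and $u$ solves \eqref{Ric}
with $\sigma=\om$. Finally, \eqref{unif} and Fatou's lemma give $\bI g\le CH$ in $B$,
and Lemma \ref{pot}(ii) gives $[\,|\nabla u|^q]\le C[\om]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CR} R. R. Coifman and R. Rochberg,
\emph{Another characterization of BMO},
Proc. Amer. Math. Soc. {\bf 79} (1980), 249--254.

\bibitem{DMOP} G. Dal Maso, F. Murat, L. Orsina, and A. Prignet,
\emph{Renormalized solutions of elliptic equations with general measure data},
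Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) {\bf 28} (1999), 741--808.

\bibitem{HMV} K. Hansson, V. G. Maz'ya, and I. E. Verbitsky,
\emph{Criteria of solvability for multidimensional Riccati equations},
Ark. Mat. {\bf 37} (1999), 87--120.

\bibitem{MV} V. G. Maz'ya and I. E. Verbitsky,
\emph{Capacitary inequalities for fractional integrals, with applications to partial
differential equations and Sobolev multipliers},
Ark. Mat. {\bf 33} (1995), 81--115.

\bibitem{MP} T. Mengesha and N. C. Phuc,
\emph{Quasilinear Riccati type equations with distributional data in Morrey space
framework}, J. Differential Equations {\bf 260} (2016), 5421--5449.

\bibitem{N} Q.-H. Nguyen,
\emph{Global estimates for quasilinear parabolic equations on Reifenberg flat domains
and its applications to Riccati type parabolic equations with distributional data},
Calc. Var. Partial Differential Equations {\bf 54} (2015); arXiv:1511.06218.

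\bibitem{NP1} Q.-H. Nguyen and N. C. Phuc,
\emph{Good-$\lambda$ and Muckenhoupt--Wheeden type bounds in quasilinear measure datum
problems, with applications}, Math. Ann. {\bf 374} (2019), 67--98; arXiv:1807.04850.

\bibitem{NP} Q.-H. Nguyen and N. C. Phuc,
\emph{Quasilinear Riccati type equations with oscillatory and singular data},
Adv. Nonlinear Stud. {\bf 20} (2020); arXiv:2003.03724.

\bibitem{NP2} Q.-H. Nguyen and N. C. Phuc,
\emph{Existence and regularity estimates for quasilinear equations with measure data:
the case $1<p\le\frac{3n-2}{2n-1}$}, Anal. PDE {\bf 15} (2022); arXiv:2003.03725.

\bibitem{NP3} Q.-H. Nguyen and N. C. Phuc,
\emph{A comparison estimate for singular $p$-Laplace equations and its consequences},
Arch. Ration. Mech. Anal. {\bf 247} (2023); arXiv:2202.11318.

\bibitem{Ph1} N. C. Phuc,
\emph{Quasilinear Riccati type equations with super-critical exponents},
Comm. Partial Differential Equations {\bf 35} (2010), 1958--1981.

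\bibitem{Ph2} N. C. Phuc,
\emph{Nonlinear Muckenhoupt--Wheeden type bounds on Reifenberg flat domains, with
applications to quasilinear Riccati type equations},
Adv. Math. {\bf 250} (2014), 387--419; arXiv:1309.1064.

\end{thebibliography}

\end{document}
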